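\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Er}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eb}{\mathbf e}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
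\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Completions of rigid theta functions]{Completions of rigid theta
functions. \\ Applications to skew-symmetrizable cluster algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Group species with potentials describe some skew-symmetrizable cluster
algebras, but not all of them. We show that one of the main structural
consequences of a representation-theoretic model, the completion of rigid
objects, holds without any model. For every skew-symmetrizable matrix, a Laurent
polynomial theta function satisfies a numerical form of the condition $\Er=0$ if
and only if its powers are theta functions, if and only if it is a cluster
monomial for some cluster structure on the same upper cluster algebra. When the
theta function of degree $(-1,\dots,-1)$ is a Laurent polynomial, we also obtain
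the mutation theory of these completions, and we prove that the
Donaldson--Thomas transformation is an automorphism of the upper cluster
algebra. No reddening sequence is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derksen, Weyman and Zelevinsky \cite{DWZ} attach to each cluster monomial of a
skew-symmetric cluster algebra a decorated representation whose $\Er$-invariant
vanishes. Demonet \cite{Dem} does the same for the skew-symmetrizable matrices
realized by a non-degenerate group species with potential, and shows that some
matrices have no such realization. The recent theory of Fei \cite{Fei} also
requires a realization.

The conjectures of Fomin and Zelevinsky which motivated \cite{Dem} are now known
in general \cite{GHKK}. A Hom-finite model gives more, namely a converse: by the
lemma of Bongartz \cite{Bo,DF,AIR}, \emph{every} rigid object, whether or not it
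can be reached by mutations, is a summand of a rigid object of maximal size.
This article proves that converse for all skew-symmetrizable matrices. We do not
construct a category. The role of the representations is played by the theta
functions of \cite{GHKK}.

Let $B$ be a skew-symmetrizable integer matrix indexed by $I=\{1,\dots,n\}$, and
let $D=\operatorname{diag}(d_i)$ have positive integer entries and make $DB$
skew-symmetric. Put $\pr me=\sum_i d_im_ie_i$. Let $\U$ be the upper cluster
algebra with principal coefficients over
$R=\C[y_1^{\pm1},\dots,y_n^{\pm1}]$. Each $g\in\Z^I$ has a theta function
$\theta_g=x^gF_g(\hat y)$, where $F_g$ is a power series. We call $g$, or
$\theta_g$, \emph{rigid} if $F_g$ is a polynomial and
\[
 \pr ge<0\quad\text{for every nonzero exponent $e$ of $F_g$.}
\]
This is the numerical trace of the condition $\Er=0$: if $N$ is a submodule of
an $\Er$-rigid representation $M$ of a quiver with potential, then
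$\dim\Hom(N,M)+\pr{g_M}{\underline{\dim}\,N}=0$.

A \emph{cluster structure on $\U$} is the mutation class of a skew-symmetrizable
seed of geometric type whose extended exchange matrix has full rank, whose
frozen variables are nonzero scalar multiples of the $y_j$, and whose upper
cluster algebra is $\U$. It need not contain the initial seed.

\begin{thmA}
Let $B$ be any skew-symmetrizable matrix, and let $g\in\Z^I$ be such that $F_g$
is a polynomial. The following are equivalent:
\begin{enumerate}
\item $g$ is rigid;
\item $\theta_g^k=\theta_{kg}$ for all $k\geq1$;
\item up to a unit of $R$, $\theta_g$ is a cluster monomial for some cluster
structure on $\U$.
\end{enumerate}
In this case $\theta_g$ is a monomial in a canonical cluster $(z_i)_{i\in I}$
with the following properties. One has $z_i=x^{g_i}Z_i(\hat y)$, where $Z_i$ is
a polynomial with constant term $1$. The vectors $g_i$ are sign-coherent and
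form a basis of $\Z^I$. Every Laurent polynomial theta function belongs to
$\N[y_j,z_i^{\pm1}]$.
\end{thmA}

Write $\one=(1,\dots,1)$, and let $(\eb_i)$ be the standard basis of $\Z^I$. The
hypothesis of the next theorem holds whenever $B$ has a reddening sequence, but
it is strictly weaker.

\begin{thmB}
Suppose that $F_{-\one}$ is a polynomial. Up to units of $R$:
\begin{enumerate}
\item the canonical clusters are stable under mutation, and the monomials in
these clusters are exactly the rigid theta functions;
\item any $n-1$ variables of a canonical cluster lie in exactly two clusters,
among all the cluster structures on $\U$.
\end{enumerate}
Moreover, $x_i\mapsto\theta_{-\eb_i}$, $y_i\mapsto y_i^{-1}$ defines an
automorphism of $\U$.
\end{thmB}

Here is the closest earlier work. For a finite dimensional algebra, chambers of
stability correspond to maximal rigid objects \cite{As}, and this applies to
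cluster scattering diagrams of quivers with a reddening sequence \cite{Qin}.
Completions of \emph{reachable} cluster monomials are constructed for all $B$ in
\cite{CGY}, and these monomials satisfy a weak form of our inequality by
\cite{Cao}. Zhou \cite{Zh} found inequivalent cluster structures on one variety
by means of distinct subfans of a scattering diagram. A monoidal analogue of
cluster-tilting theory is developed in \cite{Sa}. As far as we know, Theorem A
is new even for skew-symmetric matrices without a reddening sequence.

The article is organized as follows. Section \ref{theta} recalls what we need
from \cite{GHKK}. In section \ref{rational} we run broken lines backwards. This
idea belongs to the work on broken line convexity and theta reciprocity
\cite{CMN,CMMM}, and we prove the version that we use. In section \ref{rigid} it
produces a chamber next to each rigid vector, hence a Laurent polynomial ring.
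The difficulty is to prove that this ring contains $\U$, since we do not assume
that theta functions span $\U$. Section \ref{edges} contains the key step: an
edge of the Newton polytope of a rigid theta function in the chamber forces a
wall. Section \ref{struct} deduces Theorem A, section \ref{clust} proves Theorem
B, and section \ref{exemple} shows that the hypotheses cannot be relaxed.

Two questions are left open. We do not decide whether a reddening sequence
forces all rigid vectors to be reachable. Without the hypothesis of Theorem B,
we do not prove that each $z_i$ is itself a theta function.

\section{Scattering diagrams and theta functions}\label{theta}

\begin{nt}
Put $L=R[x_1^{\pm1},\dots,x_n^{\pm1}]$, $\hat y^e=y^ex^{Be}$,
$\hat y_i=\hat y^{\eb_i}$ and $|e|=\sum_i e_i$. Note that
$\pr{Be}{e'}=-\pr{Be'}{e}$. The first mutations are
\[
 x_k'=x_k^{-1}(1+\hat y_k)\prod_i x_i^{\max(0,-b_{ik})}.
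\]
The set of exponents of a series $F$ is $\supp F$, and $F\leq F'$ means an
inequality of all coefficients. A point of $\R^I$ is \emph{generic} if its
coordinates are linearly independent over $\Q$.
\end{nt}

For a seed of geometric type of full rank, the upper cluster algebra is the
intersection of the Laurent rings of this seed and of its $n$ neighbours
\cite[Corollary 1.9]{BFZ}. Equivalently \cite[Lemma 4.1]{BFZ}, in the notation
of the initial seed,
\begin{equation}\label{upper}
 \U=\bigcap_{k\in I}R[x_k,x_k',x_j^{\pm1}\ (j\neq k)].
\end{equation}
So $\U$ is a Krull domain, and each of its prime divisors is a prime divisor of
one of these $n+1$ Laurent rings. As $1+\hat y_k$ is irreducible, the only prime
divisors of $\U$ which do not come from $L$ are the $n$ principal divisors
$(x_k)$. Hence $\U$ is factorial and $\U^\times=R^\times$ (see also \cite{CK}).
The cluster variables of any cluster structure on $\U$ are irreducible, by the
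argument of \cite[Theorem 1.3]{GLS}, and are therefore prime.

\begin{df}
Let $\gamma\in\N^I$ be primitive. Put $\delta(\gamma)=\gcd_i(d_i\gamma_i)$ and
$\check\gamma(m)=\pr m\gamma/\delta(\gamma)$. A \emph{wall with normal $\gamma$}
is a rational polyhedral cone of dimension $n-1$ in
$\gamma^\perp=\{r\in\R^I\mid\pr r\gamma=0\}$, together with a function
$f=(1+\hat y^{\ell\gamma})^c$, where $\ell,c\geq1$ are integers. Crossing it
towards the side $\check\gamma>0$ acts on the ring
$\widehat L=\C[[\hat y_1,\dots,\hat y_n]][\hat y_i^{-1},x_i^{\pm1}]$ by the
continuous automorphism
\[
 x^m\mapsto x^mf^{-\check\gamma(m)},\qquad y_i\mapsto y_i.
\]
The opposite crossing acts by the inverse automorphism.
\end{df}

Given a collection of walls, a \emph{broken line} with direction $m\in\Z^I$ and
generic endpoint $Q$ is a continuous path $P:(-\infty,0]\to\R^I$ with $P(0)=Q$
and bends at times $t_1<\dots<t_s<0$, as follows. Its velocity is $-m_0=-m$
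before $t_1$, and $-m_j=-(m_{j-1}+Be_j)$ between the $j$-th bend and the next
one. Here $\hat y^{e_j}$ is a nonconstant term of
$f^{|\check\gamma_j(m_{j-1})|}$, where $f$ is the product of the functions of
the walls containing $P(t_j)$ and $\gamma_j$ is their common normal. As $Q$ is
generic, $P(t_j)$ lies on only one rational hyperplane, so it lies in the
relative interior of these walls.

The \emph{class} of the line is $e=\sum_je_j$, and its weight is the product of
the coefficients of the chosen terms. Let $F_{m,Q}$ be the weighted sum of the
monomials $\hat y^e$ over all these lines. It has nonnegative integer
coefficients and constant term $1$.

We use the following results of Gross, Hacking, Keel and Kontsevich.

\begin{thm}[{\cite[Theorems 1.12, 1.13, 3.5, 4.9, Remark 1.29, Propositions 6.4, 7.1]{GHKK}}]
\label{ghkk}
There is a collection of walls, with finitely many walls satisfying
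$|\ell\gamma|\leq K$ for each $K$, which has the following properties.
\begin{enumerate}
\item The product of the crossings along a path between two generic points
depends only on its endpoints.
\item The only wall with normal $\eb_i$ is $(\eb_i^\perp,1+\hat y_i)$. For any
other $\gamma$, no wall with normal $\gamma$ contains $B\gamma$. These two
properties and {\rm(1)} determine the collection up to equivalence.
\item Let $\p_Q$ be the product of the crossings from $Q$ to $\R^I_{>0}$. Then
$\theta_m=\p_Q(x^mF_{m,Q})$ does not depend on $Q$. We write
$\theta_m=x^mF_m$.
\item Cluster monomials of the initial cluster structure are theta functions. In
particular $F_v=1$ for $v\in\N^I$.
\item $\theta_m\theta_{m'}$ is the sum of $\theta_{m+m'}$ and of a formal
nonnegative combination of terms $y^e\theta_{m+m'+Be}$.
\item If $F_m$ is a polynomial, then $\theta_m\in\U$.
\end{enumerate}
\end{thm}

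By (4) and (5),
\begin{equation}\label{dom}
 F_{kg+v}\leq F_g^k\qquad(g\in\Z^I,\ k\in\N,\ v\in\N^I).
\end{equation}
If $F_g$ is a polynomial, we denote by $\Pi_g$ its Newton polytope and we put
$h_g(r)=\max_{e\in\Pi_g}\pr re$.

\begin{lem}\label{top}
Suppose that $F_g$ is a polynomial, and let $r\in\R^I$.
\begin{enumerate}
\item For generic $Q\in r+\R^I_{>0}$, every $e\in\supp F_{g,Q}$ satisfies
$\pr re\leq h_g(r)$. The terms for which equality holds are the same in
$F_{g,Q}$ and in $F_g$.
\item If $e\in\supp F_{g,Q}$ for generic points $Q$ arbitrarily close to $r$,
then $\pr re\leq h_g(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
We can join $Q$ to $\R^I_{>0}$ inside $r+\R^I_{>0}$. A wall which meets this set
has $\pr r\gamma<0$. So $\p_Q^{-1}$ multiplies each monomial by a series whose
nonzero exponents pair negatively with $r$. This gives (1).

For (2), work modulo terms of degree larger than $|e|$. In a small ball around
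$r$, all the relevant walls satisfy $\pr r\gamma=0$. Crossing them preserves the
bound in (1), and the ball meets $r+\R^I_{>0}$.
\end{proof}

\section{Rational broken lines and their reversal}\label{rational}

\begin{df}
A \emph{rational broken line} with direction $m\in\Q^I$ and arbitrary endpoint
$Q\in\R^I$ is defined like a broken line, except for the rule at the bends. At
the $j$-th bend we choose a finite set $W_j$ of walls with a common normal
$\gamma_j$, which contain $P(t_j)$ in their relative interiors, and a rational
number $\lambda_j$ such that
\[
 0<\lambda_j\leq\rho(W_j):=\frac1{\delta(\gamma_j)}\sum_{W_j}\ell c .
\]
We require $\pr{m_{j-1}}{\gamma_j}\neq0$, and we put
$e_j=\lambda_j\,|\pr{m_{j-1}}{\gamma_j}|\,\gamma_j$.
\end{df}

Note that $\pr{m_j}{\gamma_j}=\pr{m_{j-1}}{\gamma_j}$. We shall use three
properties of these lines.
\begin{itemize}
\item Every broken line is a rational broken line. After rescaling time, we can
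multiply the direction and the class by the same positive rational number.
\item The $m_j$ are determined by $m$ and the $\lambda_j$, and the bending
points are then determined backwards from $Q$. Hence the line persists, with the
same $W_j$, under small changes of $Q$ and small admissible changes of the
$\lambda_j$.
\item If $Q$ is generic and the class is $e$, then $ke\in\supp F_{km,Q}$ for all
$k$ divisible by an integer which depends only on $m$, the $W_j$ and the
$\lambda_j$. Indeed, let $f$ be the product of the functions of $W_j$. For such
$k$, the monomial $\hat y^{ke_j}$ is a power of the top term of $f$, with
exponent at most $k|\check\gamma_j(m_j)|$, and no cancellation can occur.
\end{itemize}

\begin{lem}\label{reverse}
Consider a rational broken line with direction $m$, endpoint $q\in\Q^I$ and
class $e$. Put $\tilde e=\sum_j|t_j|e_j$. Then
\[
 \pr m{\tilde e}=-\pr qe .
\]
For $k$ sufficiently divisible, $k\tilde e\in\supp F_{kq,Q'}$ for generic points
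$Q'$ arbitrarily close to $m$.
\end{lem}

\begin{proof}
The $t_j$ are rational. Put $E(t)=\sum_{t_j<t}e_j$. The function
$\pr{P(t)}{E(t)}$ is continuous because $\pr{P(t_j)}{e_j}=0$. It vanishes for
$t\leq t_1$, and its derivative is $-\pr{m+BE(t)}{E(t)}=-\pr m{E(t)}$.
Integrating gives the identity.

On the $j$-th segment write $P(t)=p_j-tm_j$. Then
\[
 p_s=q,\qquad p_{j-1}=p_j+|t_j|Be_j,\qquad
 \pr{p_j}{\gamma_j}=t_j\pr{m_j}{\gamma_j}.
\]
For $u<0$ put $\widetilde P(u)=|u|P(1/u)$. On the corresponding segments,
$\widetilde P(u)=m_j-up_j$. Since walls are cones, the formulas above show that
$\widetilde P$ is a rational broken line with direction $q$. It has the same
$W_j$ and $\lambda_j$ in the opposite order, and its bends are the $|t_j|e_j$.
It tends to $m$ as $u\to0$. Stop it at a time close to $0$, and move its
endpoint to a generic point.
\end{proof}

\begin{cor}\label{recip}
Let $e\in\supp F_{m,Q}$. For every $q\in\Q^I$ close enough to $Q$ and every
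sufficiently divisible $k$ such that $F_{kq}$ is a polynomial,
\[
 -k\pr qe\leq h_{kq}(m).
\]
\end{cor}

\begin{proof}
Move the endpoint of a broken line of class $e$ to $q$. Then apply lemma
\ref{reverse} and lemma \ref{top}(2).
\end{proof}

\section{Rigid vectors and their chambers}\label{rigid}

Let $g$ be rigid, and let $\Gamma$ be the convex cone generated by $\supp F_g$.

\begin{df}
The \emph{chamber} of $g$ is
\[
 \Omega=\{q=sg+v\mid s>0,\ v\in\R^I_{>0},\ \pr qe<0\text{ for all }
 e\in\Gamma\setminus\{0\}\}.
\]
\end{df}

As $\Gamma$ is finitely generated, $\Omega$ is an open convex cone. It contains
$g+\varepsilon v$ for $v\in\R^I_{>0}$ and $\varepsilon>0$ small.

\begin{prop}\label{chamber}
\begin{enumerate}
\item Every wall which meets $g+\R^I_{>0}$ has its normal in $\Gamma$. Hence no
wall meets $\Omega$, and $\p=\p_Q$ does not depend on the generic point
$Q\in\Omega$.
\item If $m\in\Z^I$ lies in $\Omega\cup\N g$, then $F_m$ is a polynomial and
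$F_{m,Q}=1$ for $Q\in\Omega$. Thus $\theta_m=\p(x^m)$.
\item If $F_m$ is a polynomial, so is $F_{m,Q}$ for $Q\in\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
A rational point $q$ of $\R_{>0}g+\R^I_{>0}$ can be written $q=sg+v$ with $s$
and $v$ rational and positive. By \eqref{dom}, for $k$ sufficiently divisible,
\begin{equation}\label{dom2}
 \supp F_{kq}\subset ks\,\Pi_g\subset\Gamma .
\end{equation}

(1) Suppose that a wall with normal $\gamma$ meets $g+\R^I_{>0}$. Take a
rational broken line with direction $\one$ which bends only once, on this wall,
and which ends just afterwards at a rational point $q\in g+\R^I_{>0}$. By lemma
\ref{reverse}, a positive multiple of $\gamma$ is an exponent of $F_{kq,Q'}$
with $Q'$ close to $\one$. Since $F_{kq,Q'}=F_{kq}$, we get $\gamma\in\Gamma$ by
\eqref{dom2}. The other assertions follow. Moreover, $\p^{\pm1}$ multiplies
monomials by series supported in $\Gamma$, so that
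\begin{equation}\label{suppQ}
 \supp F_{m,Q}\subset\supp F_m+\Gamma\qquad(m\in\Z^I,\ Q\in\Omega).
\end{equation}

(2) If $e\in\supp F_m$, then $ke\in\supp F_{km}$ for $k$ sufficiently divisible.
By \eqref{dom} and \eqref{dom2}, $F_m$ is therefore a polynomial supported in
$\Gamma$. By \eqref{suppQ}, $F_{m,Q}$ is also supported in $\Gamma$. Suppose
that it has an exponent $e\neq0$. For rational $q\in\Omega$ close to $Q$,
corollary \ref{recip} gives
\[
 0<-k\pr qe\leq h_{kq}(m).
\]
But $h_{kq}(m)=0$, by \eqref{dom2} and because $m$ pairs nonpositively with
$\Gamma$. This is a contradiction.

(3) Write $Q=sg+v$ with $s$ rational, and let $e\in\supp F_{m,Q}$. By corollary
\ref{recip} and \eqref{dom2}, $-\pr qe\leq s\,h_g(m)$ for all rational $q$ close
to $Q$. Hence $-\pr Qe\leq s\,h_g(m)$. Since $-\pr Q{\cdot}$ is positive on
$\Gamma\setminus\{0\}$, only finitely many lattice points of $\supp F_m+\Gamma$
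satisfy this inequality.
\end{proof}

\begin{prop}\label{real}
Suppose that $F_g$ is a polynomial. Then $g$ is rigid if and only if
$\theta_g^k=\theta_{kg}$ for all $k\geq1$.
\end{prop}

\begin{proof}
If $g$ is rigid, then $\theta_{kg}=\p(x^{kg})=\theta_g^k$.

Suppose that $g$ is not rigid. Then $g\neq0$, and some exponent $e'\neq0$ of
$F_g$ satisfies $\pr g{e'}=h_g(g)$. Let $V$ be an open convex cone containing
$g$ which meets a hyperplane $\gamma^\perp$ with $|\gamma|\leq|e'|$ only if this
hyperplane contains $g$. By lemma \ref{top}(1), $e'\in\supp F_{g,Q}$ for some
generic $Q\in V$. Let $e$ be a nonzero exponent of $F_{g,Q}$ with $|e|$ minimal.

Modulo degree larger than $|e'|$, the crossings inside $V$ fix $x^g$, and they
change any other term only by terms of larger degree. Hence
$e\in\supp F_{g,Q}$, and so $e\in\supp F_{g,Q}^k$, for all generic $Q\in V$ and
all $k\geq1$.

Choose $k$ such that $m=kg+Be\in V$, and choose $Q\in V$ very close to $m$. A
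broken line with direction $kg$, class $e$ and endpoint $Q$ has its last segment
in $Q+\R_{\geq0}m$. This half-line meets no hyperplane $\gamma^\perp$ with
$|\gamma|\leq|e|$, so the line cannot bend. Therefore $e\notin\supp F_{kg,Q}$,
and $\theta_{kg}\neq\theta_g^k$.
\end{proof}

\section{Edges of Newton polytopes}\label{edges}

We keep $g$ and $\Omega$ as above, and we fix $m\in\Omega\cap\Z^I$. By
proposition \ref{chamber}, $F_{km}=F_m^k$ for all $k\geq1$. A point
$r\in\gamma^\perp$ is called \emph{general} if the only rational vectors
orthogonal to $r$ are the multiples of $\gamma$.

\begin{prop}\label{edge}
Let $\gamma\in\N^I$ be primitive, and let $r\in\gamma^\perp$ be general. Suppose
that the face of $\Pi_m$ on which $\pr r\cdot$ is maximal is a segment
$[e^0,e^0+b\gamma]$ with $b\geq1$, and that
\[
 N:=\pr{m+Be^0}{\gamma}<0 .
\]
Then every neighbourhood of $r$ meets a wall with function
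$(1+\hat y^{\ell\gamma})^c$ such that $\ell\leq b$.
\end{prop}

\begin{proof}
Put $e=e^0+\gamma/2$. This is not a lattice point. On the other hand
$2be=(2b-1)e^0+(e^0+b\gamma)$ is an exponent of $F_m^{2b}=F_{2bm}$. Let
$Q\in r+\R^I_{>0}$ be generic and close to $r$. By lemma \ref{top}(1), there is
a rational broken line with direction $m$, endpoint $Q$ and class $e$. By the
same lemma, the class $e'$ of any rational broken line with this direction and
this endpoint satisfies
\begin{equation}\label{maxi}
 \pr r{e'}\leq\pr re .
\end{equation}

\emph{A bend which can be varied.} Call the $j$-th bend \emph{full} if $W_j$
consists of all the walls containing $P(t_j)$ and $\lambda_j=\rho(W_j)$. In this
case $e_j$ is a positive integer multiple of $|\check\gamma_j(m_j)|\gamma_j$. If
all bends were full, then all the $m_j$ and $e_j$ would be integral, by
induction, and so would $e$. Let $j$ be the last bend which is not full.
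Enlarging $W_j$ if necessary, we have $\lambda_j<\rho(W_j)$. So we may vary
$\lambda_j$ in both directions, keeping $m$, $Q$ and the other $\lambda_i$
fixed.

For $i\geq j$, the partial class $e_1+\dots+e_i$ is locally an affine function
of $\lambda_j$. Call its derivative $\eta_i$. Then $\eta_j$ is a positive
multiple of $\gamma_j$, and for $i>j$,
\[
 \eta_i=\eta_{i-1}+\mu_i\pr{B\eta_{i-1}}{\gamma_i}\gamma_i,\qquad
 m_i=m_{i-1}+\mu_i\pr{m_{i-1}}{\gamma_i}B\gamma_i,
\]
where $\mu_i=\pm\lambda_i$ has the sign of $\pr{m_{i-1}}{\gamma_i}$. These
transformations are invertible, so $\eta_s\neq0$. By \eqref{maxi},
$\pr r{\eta_s}=0$. As $r$ is general, $\eta_s=\kappa\gamma$ with $\kappa\neq0$.

\emph{This bend is close to the endpoint.} By skew-symmetry, the two formulas
give $\pr{m_i}{\eta_i}=\pr{m_{i-1}}{\eta_{i-1}}$. The common value is
$\pr{m+Be}{\kappa\gamma}=\kappa N$. Consider the function on $[t_j,0]$ which
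equals $\pr{P(t)}{\eta_i}$ on the $i$-th segment. It is continuous, it vanishes
at $t_j$, and its derivative is $-\kappa N$. Evaluating it at $0$, we get
\[
 |t_j|=\pr Q\gamma/|N| .
\]
This tends to $0$ as $Q\to r$. Since $|t_s|\leq|t_j|$, the last bending point
$p=Q+|t_s|(m+Be)$ tends to $r$.

\emph{The last wall has normal $\gamma$.} If $s=j$, this follows from
$\eta_s=\kappa\gamma$. If $s>j$, the last bend is full. As
$m_s=m+Be\in\frac12\Z^I$, we have $|\check\gamma_s(m_s)|\geq\frac12$, whence
$|\gamma_s|\leq2|e_s|\leq2|e|$. There are finitely many such vectors. For $Q$
close enough to $r$, the hyperplane $\gamma_s^\perp$ must therefore contain $r$,
and $\gamma_s=\gamma$.

\emph{The bound on $\ell$.} The point $p$ is general in $\gamma^\perp$. As it is
close to $r$, it defines the same face of $\Pi_m$. Let $f$ be the product of the
functions of the walls containing $p$, and let $(1+\hat y^{\ell\gamma})^c$ be
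one of these functions. Work modulo degree larger than $|e^0+\ell\gamma|$.
Choose generic points $Q^\pm$ very close to $p$ on the two sides of
$\gamma^\perp$, with $Q^+\in p+\R^I_{>0}$. Let $\psi^\pm$ be the part of
$F_{m,Q^\pm}$ with exponents in $e^0+\Z\gamma$. Crossing at $p$ gives
\[
 \psi^+=\psi^-f^{|N|/\delta(\gamma)} .
\]
By lemma \ref{top}(1), $\psi^+$ is the part of $F_m$ on the edge. So both
$\psi^\pm$ have lowest exponent $e^0$. As $\psi^-$ has nonnegative coefficients,
$e^0+\ell\gamma$ is an exponent of $\psi^+$. Hence $\ell\leq b$.
\end{proof}

\begin{cor}\label{nofactor}
Let $\gamma\in\N^I$ be primitive and different from all the $\eb_i$. Let $\psi$
be the sum of the terms of $F_m$ whose exponents $e$ minimize
$\pr{m+Be}\gamma$, and suppose that this minimum is negative. Then $\psi$ is not
divisible by $\hat y^\gamma-\xi$ for any $\xi\in\C^*$.
\end{cor}

\begin{proof}
The Newton polytope of $\psi$ is the face of $\Pi_m$ on which
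$\pr{B\gamma}\cdot$ is maximal. If $\hat y^\gamma-\xi$ divides $\psi$, this face
has the segment $[0,\gamma]$ as a Minkowski summand. Then every general point
$r\in\gamma^\perp$ close to $B\gamma$ satisfies the hypotheses of proposition
\ref{edge}, with $b$ bounded independently of $r$. Only finitely many walls with
normal $\gamma$ have $\ell$ below this bound, and they are closed. So one of
them contains $B\gamma$, contrary to theorem \ref{ghkk}(2).
\end{proof}

\section{Cluster structures of rigid theta functions}\label{struct}

Let $g$ be rigid. Put $w^m=\p(x^m)$, $\hat w^e=y^ew^{Be}$ and $L'=\p(L)$, which
is a Laurent polynomial ring over $R$. Fix $m_0\in\Omega\cap\Z^I$ and put
$\Theta=w^{m_0}$. For any $m\in\Z^I$ and $k\gg0$ we have $m+km_0\in\Omega$. By
proposition \ref{chamber}(2),
\begin{equation}\label{loc}
 \Theta\in\U\quad\text{and}\quad L'\subset\U[\Theta^{-1}].
\end{equation}
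By proposition \ref{chamber}(3), every Laurent polynomial theta function lies in
$L'$, with nonnegative coefficients. This applies to the $x_i$ and the $x_i'$.
In particular $L$ and $L'$ have the same field of fractions.

Consider the nondegenerate $2$-form
\[
 \omega=\sum_i\frac1{d_i}\dlog x_i\wedge\dlog y_i
 +\frac12\sum_{i,j}\frac{b_{ji}}{d_i}\dlog x_i\wedge\dlog x_j .
\]
Its contraction with the vector field $\sum_i d_i\gamma_i\,x_i\partial_{x_i}$ is
$\dlog\hat y^\gamma$. So crossing a wall changes $\omega$ by a multiple of
$\dlog f\wedge\dlog\hat y^\gamma=0$. Hence $\omega$ has the same expression in
the coordinates $w$ as in the coordinates $x$.

Call the valuation $\nu$ of a prime divisor on a smooth birational model
\emph{symplectic} if $\nu(y_i)=0$ for all $i$, $\omega$ is regular along the
divisor, and $\omega^n$ does not vanish on it. The prime divisors of $L$, of
$L'$ and of the neighbouring Laurent rings of $L$ are symplectic, the latter
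because a mutation is a wall crossing followed by a monomial change of
variables. Therefore all the prime divisors of $\U$ are symplectic.

The next lemma is a converse to the description of mutations by blow-ups in
\cite{GHK}. We state it for $x$; it holds equally for $w$.

\begin{lem}\label{sympl}
Let $\nu$ be symplectic, and suppose that $a=(\nu(x_i))_{i\in I}$ is nonzero.
Let $c$ be the primitive vector in $\R_{>0}D^{-1}a$. Write
$L=\C[t^{\pm1},u_1^{\pm1},\dots,u_{2n-1}^{\pm1}]$, where $t$ and the $u_i$ are
monomials, $\nu(t)>0$, $\nu(u_i)=0$ and $u_1=\hat y^c$.
\begin{enumerate}
\item There is $\xi\in\C^*$ such that $\nu(u_1-\xi)=1$, and the residues of
$u_2,\dots,u_{2n-1}$ are algebraically independent.
\item If $\nu(t)=1$, then
$\{X\in L\mid\nu(X)\geq0\}=\C[u_i^{\pm1}][t,(u_1-\xi)/t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Such coordinates exist because $\hat y^c$ is a primitive monomial and
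$\pr{Bc}c=0$. By the contraction formula, $\omega$ is the sum of a nonzero
multiple of $\dlog t\wedge\dlog u_1$ and of a constant combination of the
$\dlog u_i\wedge\dlog u_j$. The residue of $\omega$ along $\nu$ vanishes, so
$u_1$ restricts to a constant $\xi$ on the divisor.

Let $\pi$ be a uniformizer. Write $t=\pi^\alpha t'$ and $u_1-\xi=\pi^\beta v$,
where $t'$ and $v$ are units and $\alpha,\beta\geq1$. Then
\[
 \dlog t\wedge du_1=\pi^{\beta-1}d\pi\wedge(\alpha\,dv-\beta v\dlog t')
 +\pi^\beta\dlog t'\wedge dv .
\]
Since $\omega^n$ does not vanish, $\beta=1$ and
$(\alpha\,dv-v\dlog t')\wedge du_2\wedge\dots\wedge du_{2n-1}$ is nonzero on the
divisor. This proves (1).

If $\alpha=1$, take $\pi=t$. Then the residues of $v,u_2,\dots,u_{2n-1}$ are
algebraically independent. Consequently $\nu(\sum_jt^jX_j(u))$ is the minimum
over $j$ of $j+\operatorname{ord}_{u_1=\xi}X_j$. This proves (2).
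\end{proof}

\begin{prop}\label{chart}
We have $\U[\Theta^{-1}]=L'$.
\end{prop}

\begin{proof}
By \eqref{loc}, it is enough to prove $\U\subset L'$. So let $\nu$ be a prime
divisor of $L'$. We must show that $\nu\geq0$ on $\U$. We know that
$a_i=\nu(x_i)\geq0$ and $\nu(x_i')\geq0$ for all $i$. If at most one $a_i$ is
nonzero, we conclude by \eqref{upper}.

Suppose that at least two of them are nonzero. The vector $\gamma=c$ of lemma
\ref{sympl} is then in $\N^I$ and is not a basis vector. Let $\nu_a$ be the
monomial valuation on $L$ with $\nu_a(x_i)=a_i$ and $\nu_a(y_i)=0$. By lemma
\ref{sympl}(1), $\nu(X)\geq\nu_a(X)$ for $X\in L$, and the inequality is strict
only if the $\nu_a$-initial form of $X$ is divisible by $\hat y^\gamma-\xi$.

For $m\in\Omega\cap\Z^I$, the element $\theta_m=w^m$ is a unit of $L'$. So
$\nu(\theta_m)=0$ and $\nu_a(\theta_m)\leq0$. If equality held for all these
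$m$, every monomial in $w$ would be a unit for $\nu_a$, and $\omega$ would be
regular along $\nu_a$. But $\omega$ has a pole there, with residue a nonzero
multiple of $\dlog u_1$. Hence $\nu_a(\theta_m)<0$ for some $m$, and the initial
form of this $\theta_m$ is divisible by $\hat y^\gamma-\xi$. Since
$\nu_a(x^m\hat y^e)$ is a fixed positive multiple of $\pr{m+Be}\gamma$, this
contradicts corollary \ref{nofactor}.
\end{proof}

As $\U$ is factorial, the prime factors of $\Theta$ form a basis of
$\U[\Theta^{-1}]^\times/R^\times=L'^\times/R^\times\simeq\Z^I$. We normalize
them as $z_i=w^{g_i}$, where $(g_i)_{i\in I}$ is a basis of $\Z^I$. Let $\Cc$ be
the real cone spanned by the $g_i$. For $m\in\Z^I$,
\begin{equation}\label{cone}
 w^m\in\U\iff m\in\Cc .
\end{equation}
In particular $\Omega\cup\{g\}\subset\Cc$, and the $z_i$ do not depend on $m_0$.
We call $(z_i)_{i\in I}$ the \emph{canonical cluster} of $g$. The following
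proposition justifies this name.

\begin{prop}\label{seed}
The family $(z_i)$ is a cluster of a cluster structure on $\U$.
\end{prop}

\begin{proof}
Let $\nu_k$ be the valuation of the prime element $z_k$. By proposition
\ref{chart},
\[
 \U=\{X\in L'\mid\nu_k(X)\geq0\text{ for all }k\in I\}.
\]
Apply lemma \ref{sympl} to $\nu_k$ in the coordinates $w$, with $t=z_k$. We get
a scalar $\xi_k$ and a primitive vector $c_k$ such that $\pr{g_i}{c_k}=0$ for
$i\neq k$ and $d_k':=\pr{g_k}{c_k}>0$. Moreover
\begin{equation}\label{newupper}
 \U=\bigcap_{k\in I}R\Big[z_k,\ \frac{\hat w^{c_k}-\xi_k}{z_k},\
 z_j^{\pm1}\ (j\neq k)\Big].
\end{equation}
Define integers $b'_{ik}$ by $Bc_k=\sum_ib'_{ik}g_i$. Then
$d_i'b'_{ik}=\pr{Bc_k}{c_i}$, so $B'=(b'_{ik})$ is skew-symmetrizable. The
matrix $C$ with columns $c_k$ is invertible over $\Q$. We can therefore choose
scalar multiples $y_j'$ of the $y_j$ such that
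$(y')^{c_k}=-\xi_k^{-1}y^{c_k}$ for all $k$. Now
\[
 \hat w^{c_k}-\xi_k=-\xi_k\Big(1+(y')^{c_k}\prod_iz_i^{b'_{ik}}\Big).
\]
So \eqref{newupper} is formula \eqref{upper} for the seed with cluster $z$,
frozen variables $y'$ and extended exchange matrix $\binom{B'}{C}$. This matrix
has full rank.
\end{proof}

\begin{proof}[Proof of Theorem A]
The equivalence of (1) and (2) is proposition \ref{real}. If (1) holds, then
$\theta_g=w^g$ is a monomial in the $z_i$ by \eqref{cone}, and (3) follows from
proposition \ref{seed}.

We check the remaining properties of the canonical cluster. Each $z_i$ lies in
$L$, and it is $x^{g_i}$ times a power series in $\hat y$ with constant term
$1$. So this series is a polynomial $Z_i$. Positivity was observed after
\eqref{loc}. For sign-coherence, fix $k$ and set $\hat y_j=0$ for all $j\neq k$.
By theorem \ref{ghkk}(2), the series $x^{-m}w^m$ becomes
\begin{equation}\label{axis}
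 (1+\hat y_k)^{-m_k}\quad\text{if $\Omega\subset\{r_k<0\}$},\qquad\qquad
 1\quad\text{if $\Omega\subset\{r_k>0\}$}.
\end{equation}
Let $m\in\Cc\cap\Z^I$. In the first case, $w^m\in L$ forces $m_k\leq0$. In the
second case, the coefficient of $x_k^{m_k}$ in $w^m$ is not divisible by
$1+\hat y_k$, so \eqref{upper} forces $m_k\geq0$.

It remains to prove that (3) implies (2). Suppose that $\theta_g$ is a unit
times a monomial in a cluster $z$ of some cluster structure. A mutation only
changes the sign of the form
$\bigwedge_i\dlog z_i\wedge\bigwedge_j\dlog y_j$. So this form has no zero and
no pole along the prime divisors of $\U$. The same holds for the form built from
$x$, and the ratio of the two forms lies in $\U^\times=R^\times$.

Let $\nu$ be a nontrivial monomial valuation in the coordinates $(z,y)$, with
integer weights and with $\nu(y_j)=0$. Both forms have a pole along $\nu$.
Choose monomial coordinates $t,u_1,\dots,u_{2n-1}$ of $L$ with $\nu(u_i)=0$. The
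pole forces $\nu(t)\neq0$, and it forces the residues of the $u_i$ to be
algebraically independent. Hence $\nu$ is also monomial in the coordinates
$(x,y)$.

By \eqref{dom}, $\nu(\theta_{kg})\geq\nu(\theta_g^k)$ for every such $\nu$.
Since $\theta_{kg}\in\U$ is a Laurent polynomial in $z$, we deduce that
$\theta_{kg}=\sigma\theta_g^k$ with $\sigma\in R$. By \eqref{dom} again, the
Newton polytope of $\theta_{kg}$ in $L$ is contained in that of $\theta_g^k$. So
$\sigma$ is a constant, and comparing the coefficients of $x^{kg}$ gives
$\sigma=1$.
\end{proof}

\section{Applications to cluster algebras}\label{clust}

In this section we suppose that $F_{-\one}$ is a polynomial, and we prove
Theorem B. By \eqref{dom}, all the $F_m$ are polynomials. The vector $-\one$ is
rigid. Each wall $\eb_i^\perp$ meets $-\one+\R^I_{>0}$, so the chamber of
$-\one$ is $\R^I_{<0}$. Let $\p_-$ be the corresponding automorphism, and put
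$F_m^-=F_{m,Q}$ for $Q\in\R^I_{<0}$. By propositions \ref{chamber} and
\ref{chart}, the $F_m^-$ are polynomials and $\U\subset\p_-(L)$.

By the uniqueness in theorem \ref{ghkk}(2), the map $r\mapsto-r$ sends the walls
for $B$ to the walls for $-B$. It identifies the broken lines, so $F_m^-$ is the
polynomial attached to $-m$ for the matrix $-B$. Condition (2) of Theorem A can
be read in any chamber. Hence $m$ is rigid for $B$ if and only if $-m$ is rigid
for $-B$. Applying sections \ref{rational} and \ref{rigid} to $-B$, we obtain:
\begin{enumerate}
\item[(a)] if $m$ is rigid, then $\pr me>0$ for all nonzero $e\in\supp F^-_m$;
\item[(b)] in corollary \ref{recip} we also have
$k\pr qe\leq\max\{-\pr m{e'}\mid e'\in\supp F^-_{kq}\}$;
\item[(c)] if $m$ is rigid, there is an open convex cone $\Omega^-$ which meets
no wall, which contains $m-\varepsilon v$ for $v\in\R^I_{>0}$ and
$\varepsilon>0$ small, and such that $F_{m',Q}=1$ for $Q\in\Omega^-$ and all
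integral $m'\in\Omega^-\cup\N m$.
\end{enumerate}

\begin{prop}\label{all}
Let $g$ be rigid, and keep the notation of section \ref{struct}. Then
$\theta_m=w^m$ for all $m\in\Cc\cap\Z^I$. In particular all these vectors are
rigid.
\end{prop}

\begin{proof}
Write $\p_-^{-1}(z_i)=x^{g_i}Z_i^-$. The $Z_i^-$ are polynomials in $\hat y$
with constant term $1$. Let $\Gamma^+$ and $\Gamma^-$ be the cones generated by
the supports of all the $Z_i$ and of all the $Z_i^-$ respectively. Put
\[
 \Sigma=\{r\in\R^I\mid \pr r{e}\leq0\text{ on }\Gamma^+,\
 \pr r{e}\geq0\text{ on }\Gamma^-\}.
\]
This is a rational polyhedral cone.

Let $m=\sum_ia_ig_i$ with all $a_i$ positive integers, and suppose that
$\theta_{km}=w^{km}$ for all $k\geq1$. Then $m$ is rigid. The supports of
$F_m=\prod_iZ_i^{a_i}$ and of $F_m^-=\prod_i(Z_i^-)^{a_i}$ generate $\Gamma^+$
and $\Gamma^-$. By rigidity and (a), $m$ lies in the interior of $\Sigma$. This
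applies to the lattice points of $\Omega$, so $\Sigma$ has full dimension.

Conversely, let $m\in\Sigma\cap\Z^I$ and $e\in\supp F_{m,Q}$ with $Q\in\Omega$.
For rational $q$ close to $Q$, the polynomials $F_{kq}$ and $F_{kq}^-$ are
supported in $\Gamma^+$ and $\Gamma^-$. Corollary \ref{recip} and (b) give
$\pr qe=0$ for all these $q$, so $e=0$. Therefore $\theta_m=w^m$, and
$\Sigma\subset\Cc$ by \eqref{cone}.

If $\Sigma\neq\Cc$, some lattice point on the boundary of $\Sigma$ lies in the
interior of $\Cc$. By the two previous paragraphs it lies in the interior of
$\Sigma$, which is absurd.
\end{proof}

\begin{prop}\label{two}
Let $z$ be a canonical cluster and $k\in I$. Up to units of $R$, exactly one
other cluster of a cluster structure on $\U$ contains the $z_i$ with $i\neq k$,
and this cluster is canonical.
\end{prop}

\begin{proof}
Let $\tilde z_k$ be the mutation of $z_k$ in the seed of proposition \ref{seed}.
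The product $z_k\tilde z_k$ is an irreducible element of
$S=R[z_i^{\pm1}\ (i\neq k)]$, because $c_k$ is primitive. Suppose that a cluster
consists of the $z_i$ with $i\neq k$ and of an element $z'$. In $S[z'^{\pm1}]$
we get $z_k=s_1z'^{j}$ and $\tilde z_k=s_2z'^{-j}$ with $s_1,s_2\in S$, and one
of $s_1,s_2$ is a unit of $S$. As cluster variables are prime in $\U$, the
element $z'$ is $z_k$ or $\tilde z_k$ up to a unit of $R$.

It remains to find a second canonical cluster containing these variables. The
vector $m=\sum_{i\neq k}g_i$ is rigid by proposition \ref{all}. Let $\Omega^+$
be its chamber, and let $\Omega^-$ be as in (c). Choose $v\in\Z^I_{>0}$ with
$\pr v{c_k}\neq0$. For $M\gg0$ we have $Mm\pm v\in\Omega^\pm$, and one of these
two vectors, say $m'$, is not in $\Cc$.

Let $\p'=\p_Q$ for $Q$ in the cone $\Omega^\pm$ which contains $m'$. Then
$\theta_m=\p'(x^m)$ and $\theta_{lm'}=\p'(x^{lm'})$ for all $l\geq1$. So $m'$ is
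rigid. Its chamber meets this cone, hence has the same automorphism $\p'$. By
\eqref{cone}, $\theta_m=\prod_{i\neq k}z_i$ is a monomial in the canonical
cluster of $m'$. By factoriality, this cluster contains the $z_i$ with
$i\neq k$. It differs from $z$: otherwise $\theta_{m'}$ would be a unit times
$\theta_{m''}$ for some $m''\in\Cc$, and comparing lowest terms in $y$ would
give $m'=m''$.
\end{proof}

Propositions \ref{all} and \ref{two} prove assertions (1) and (2) of Theorem B.
The last assertion is the following.

\begin{prop}
The assignment $x_i\mapsto\theta_{-\eb_i}$, $y_i\mapsto y_i^{-1}$ defines an
automorphism of $\U$.
\end{prop}

\begin{proof}
Take $g=-\one$. The cone $\Cc$ contains $\R^I_{<0}$ and its generators are
sign-coherent. So $g_i=-\eb_i$, and $z_i=\theta_{-\eb_i}$ by proposition
\ref{all}. In the proof of proposition \ref{seed} we get $c_k=-\eb_k$ and
$B'=B$.

For $M\gg0$, the element $z_k^{-1}(1-\xi_k\hat w^{\eb_k})\prod_{j\neq k}z_j^M$
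lies in $\U$. So it is a monomial in $x$ times a polynomial in $\hat y$. By
\eqref{axis}, setting $\hat y_j=0$ for $j\neq k$ turns this polynomial into
$(1-\xi_k\hat y_k)/(1+\hat y_k)$. Hence $\xi_k=-1$. Thus $z$ is the cluster of a
seed with exchange matrix $B$ and principal coefficients $y_i^{-1}$, whose upper
cluster algebra is $\U$.
\end{proof}

\section{An example and two counterexamples}\label{exemple}

\subsection*{Other cluster structures are needed}
Let $B$ be the matrix of the Markov quiver. All its theta functions are Laurent
polynomials \cite{Zh}, so $-\one$ is rigid and Theorem B applies. However, the
coordinates of the $g$-vector of any reachable cluster variable add up to $1$.
So there is no reddening sequence, and $\theta_{-\one}$ is not a cluster
monomial for the initial cluster structure. Its canonical cluster belongs to a
second cluster structure, in agreement with \cite{Zh}.

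\subsection*{The inequality must be strict}
Let $B=\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$, $D=1$ and
$g=(-1,1)$. Then $F_g=1+\hat y_1+\hat y_1\hat y_2$, so $\pr ge\leq0$ for all
exponents $e$, with equality for $e=(1,1)$. One has
$\theta_g^2=\theta_{2g}+2y_1y_2$. By Theorem A, $\theta_g$ is not a cluster
monomial for any cluster structure on $\U$.

\subsection*{Theta functions cannot be replaced by arbitrary elements}
Let $n=1$. The element $x_1^{-1}(1+y_1)^2=x_1x_1'^2$ of $\U$ satisfies the
strict inequality with $g=-1$. It has two non-associated prime factors, so it is
not a monomial in any cluster.

\end{document}
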